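\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}

\title{Julia Sets and the Analyticity of Periodic Solutions\\ of Delay-Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
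\maketitle

\begin{abstract}
We determine the times at which a periodic solution of
$$
\dot x(t)=f(t,x(t),x(\eta(t))),\qquad \eta(t)=t-r(t),
$$
is analytic. Let the delay $r$ be a nonconstant trigonometric polynomial. For a class of systems which includes all nondegenerate linear systems with trigonometric polynomial coefficients, analyticity fails exactly on the real part of the Julia set of $\eta$. The only exceptions come from intervals on which the solution is a rational function. In particular, a nonconstant periodic solution is everywhere analytic if and only if an analytic change of time makes the delay constant. This extends a nonanalyticity theorem of Mallet-Paret and Nussbaum from a region of large parameters to the whole parameter range, and it yields explicit equations with nowhere analytic solutions. For an arbitrary analytic periodic delay we find the largest set on which all periodic solutions of all analytic equations are analytic.
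\end{abstract}

\section{Introduction}

Our subject is the equation
\begin{equation}\label{eq}
\dot x(t)=f(t,x(t),x(\eta(t))),\qquad \eta(t)=t-r(t),
\end{equation}
where $x(t)$ lies in $\R^N$ or $\C^N$. Throughout, $r:\R\to\R$ and $f$ are analytic and have period $2\pi$ in $t$. No sign condition is placed on $r$. A \emph{periodic solution} is one of period $2\pi$. When $f$ is linear and homogeneous in its last two arguments we also admit \emph{Floquet solutions}, for which $x(t+2\pi)=\mu x(t)$ with $\mu\ne0$. For periodic solutions we put $\mu=1$. All these solutions are $C^\infty$. We write $\cA$ for the open set of times near which a given solution is analytic, and $\cN=\R\setminus\cA$.

For constant delays, the analyticity of periodic solutions goes back to Nussbaum~\cite{nuss}. It persists for threshold delays and for certain other state-dependent delays, by work of Krisztin~\cite{kri} and Hu~\cite{hu}. Mallet-Paret and Nussbaum~\cite{mn} discovered that it can fail for~\eqref{eq}. They showed that $\cA$ contains the basins of the attracting cycles of $\eta$. At an expansive fixed point of a scalar linear equation they defined a number $w_\infty$ which vanishes precisely when the Taylor series of the solution converges. Their principal example is the positive periodic eigenfunction of
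\begin{equation}\label{int}
\kappa x(t)=\int_{t-r(t)}^t x(s)\,ds
\end{equation}
with
\begin{equation}\label{fam}
r(t)=2\pi m-(\lambda-1)\sin t,\qquad m\in\Z.
\end{equation}
This eigenfunction exists for $1<\lambda<2\pi m+1$. Theorem~5.2 of~\cite{mn} states that $w_\infty\neq0$, and hence $0\in\cN$, provided that $\lambda$ is sufficiently large and $2\pi m\le2\lambda+1$. A later paper~\cite{mn2} gives conditions on~\eqref{int} under which $\cN$ is a generalized Cantor set.

Here we identify the whole set $\cN$. Let $r$ be any nonconstant trigonometric polynomial, and let $J(\eta)$ be the Julia set of the entire function $\eta$. For the positive eigenfunction of~\eqref{int} we prove that
\begin{equation}\label{goal}
\cN=J(\eta)\cap\R .
\end{equation}
In the family~\eqref{fam}, every eigenfunction with $\kappa\ne0$ is nonanalytic at $0$, for every $\lambda>1$ and every $m$. These facts follow from our main result, Theorem~\ref{main}. It establishes~\eqref{goal}, up to an explicit degenerate case, for linear systems of any dimension and for nonlinear equations such as the delayed logistic equation. It involves no large parameter and no genericity assumption.

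We also answer three questions raised in~\cite{mn}. There are nowhere analytic periodic solutions for which $\eta$ is a circle homeomorphism with irrational rotation number (Corollary~\ref{nowhere}). For diffeomorphisms, the rotation numbers which force analyticity are exactly those of Yoccoz's class $\cH$ (Corollary~\ref{yoc}). Finally, a periodic solution can be nonanalytic at a point where $w_\infty=0$, and this happens within the family~\eqref{fam} (Proposition~\ref{conv}). Thus divergence of the Taylor series cannot account for nonanalyticity over the whole parameter range.

Our method is to continue the solution into the complex plane. That a Julia set can obstruct such a continuation was pointed out, for scalar linear equations, by van Brunt and Marshall~\cite{vbm}; see also~\cite{bp} on branch points and natural boundaries. The difficulty is that the continuation may be many-valued. We therefore lift $\eta$ to a self-map of the Riemann surface of the solution, an idea used by Buff and Epstein~\cite{be} and by Inou~\cite{inou} to extend local conjugacies. We then prove a rigidity theorem for the resulting semiconjugacy.

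Section~2 treats arbitrary analytic delays. It defines a set $\cF$, which is the real part of the Fatou set when $r$ is entire, and shows that $\cF$ is the exact set on which $\eta$ alone guarantees analyticity. From Section~3 on, $r$ is a trigonometric polynomial. Section~3 contains four lemmas on $\eta$, Section~4 the rigidity theorem, and Section~5 the main theorem. Section~6 returns to~\eqref{int}, and Section~7 lists what remains open.

\section{Fatou Points of {\boldmath$\eta$}: Analyticity}

We write $\eta^n$ for the $n$th iterate of $\eta$ and $\dot\eta^n$ for its derivative. Let $\cF$ be the set of $t_0\in\R$ such that all the $\eta^n$ extend holomorphically to a common disc about $t_0$ on which the $\dot\eta^n$ are uniformly bounded. Put $\cJ=\R\setminus\cF$. This set is closed and $2\pi$-periodic, and $\eta(\cJ)\subseteq\cJ$. We shall often use maps
\begin{equation}\label{g}
g=\eta^q-2\pi m,\qquad q\ge1,\quad m\in\Z .
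\end{equation}
By Cauchy's estimate and periodicity, $t_0\in\cF$ whenever, for one such $g$, the functions $g^j-g^j(t_0)$ are holomorphic and uniformly bounded on a disc about $t_0$.

If $r$ is entire and nonconstant, then $\cJ=J(\eta)\cap\R$. Indeed, the iterates are clearly normal near a point of $\cF$. Conversely, $J(\eta)$ is nonempty and $2\pi$-periodic. Hence, near a real point of the Fatou set, the functions $e^{i\eta^n}$ omit $0$, $\infty$ and a third value, and they have modulus one on $\R$. Montel's theorem then bounds the $\dot\eta^n$.

\begin{theorem}\label{fatou}
Let $r$ be analytic and $2\pi$-periodic.
\begin{itemize}
\item[(a)] Every periodic or Floquet solution of~\eqref{eq} satisfies $\cF\subseteq\cA$.
\item[(b)] There is an analytic periodic function $h$ such that, for almost every $\eps\in[-\frac12,\frac12]$, the periodic solution of
\begin{equation}\label{forced}
\dot x(t)=-x(t)+\eps x(\eta(t))+h(t)
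\end{equation}
satisfies $\cA=\cF$.
\end{itemize}
\end{theorem}

We prove (a) in a slightly more general form, which is needed in Section~5. The proof uses the familiar device of passing to a differential equation in a sequence space; compare~\cite{hu}.

\begin{lemma}\label{sector}
Let $a\in\R$. Let $\Omega$ be an open disc with center $a$, or an open convex sector with vertex $a$ which is symmetric about $\R$. Suppose the $\eta^n$ are holomorphic on $\Omega$ with uniformly bounded derivatives. If $x$ is a periodic or Floquet solution, then for small $\delta>0$ it extends holomorphically from $\Omega_\delta\cap\R$ to $\Omega_\delta=\Omega\cap\{|t-a|<\delta\}$.
\end{lemma}

\begin{proof}
The functions $y_n=x\circ\eta^n$ satisfy
\begin{equation}\label{chain}
y_n(t)=x(\eta^n(a))+\int_a^t\dot\eta^n(s)\,f(\eta^n(s),y_n(s),y_{n+1}(s))\,ds,\qquad n\ge0,
\end{equation}
and $|\eta^n(s)-\eta^n(a)|\le C\delta$ on $\Omega_\delta$. Let $x$ be periodic. Then $f$ and its derivatives are bounded on a uniform complex neighborhood of the curve $(t,x(t),x(\eta(t)))$. Fix a small $\eps>0$, and then a small $\delta$. The right side of~\eqref{chain} is a contraction on the set of sequences of holomorphic functions on $\Omega_\delta$ with $\sup_{n,t}|y_n(t)-x(\eta^n(a))|\le\eps$. It is also a contraction on the corresponding set of continuous functions on $\Omega_\delta\cap\R$. The latter set contains $(x\circ\eta^n)$, since $x$ is Lipschitz. The two fixed points agree on $\Omega_\delta\cap\R$, which proves the claim.

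For a Floquet solution, \eqref{chain} is linear and $|x\circ\eta^n|\le CK^n$ near $a$ for some $K\geq1$. The same argument then applies on the whole space of sequences, with the norm $\sup_{n,t}K^{-n}|y_n(t)|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fatou}]
Only (b) remains. Choose $\delta>0$ so that $r$ is holomorphic on the strip $\Sigma=\{|\im t|<\delta\}$, and put
$$
x_0(t)=\sum_{k\ge0}e^{-2^k\delta}\cos 2^kt,\qquad h=\dot x_0+x_0 .
$$
By Hadamard's gap theorem, $x_0$ is holomorphic on $\Sigma$ and extends across no point of $\partial\Sigma$. Let $x_{n+1}$ be the periodic solution of $\dot x_{n+1}+x_{n+1}=x_n\circ\eta$. Then $\sup_\R|x_n|\le\sup_\R|x_0|$, and for $|\eps|<1$ the unique periodic solution of~\eqref{forced} is $x^\eps=\sum\eps^nx_n$.

Let $D$ be a disc with rational center $c\in\R$ and rational radius $2\rho$, let $I=[c-\rho,c+\rho]$, and let $M$ be a positive integer. Let $E$ be the set of $\eps\in[-\frac12,\frac12]$ for which $x^\eps$ extends holomorphically to $D$ with bound $M$. It is compact by Montel's theorem. There are countably many choices of $D$ and $M$, so it suffices to show that $I\subseteq\cF$ whenever $E$ has positive measure.

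We begin with Bernstein's argument for separately analytic functions. The Chebyshev coefficients $c_k(\eps)$ of $x^\eps$ on $I$ are holomorphic for $|\eps|<1$. They satisfy $|c_k|\le C$ for $|\eps|\le\frac34$, and $|c_k|\le Ce^{-\gamma k}$ on $E$, for some $\gamma>0$. Since $E$ has positive capacity, the two-constants theorem gives $|c_k|\le Ce^{-\gamma'k}$ on $|\eps|=\frac23$, with $\gamma'>0$. By Cauchy's estimate in $\eps$, all the $x_n$ extend holomorphically from $I$ to a single open ellipse $\Omega$ with $I\subset\Omega\subseteq\Sigma$.

We claim that each $\eta^j$ extends to a holomorphic map $\Omega\to\Sigma$, and that all the $x_n\circ\eta^j$ extend meromorphically from $I$ to $\Omega$. This is true for $j=0$. If it is true for $j$, then $\eta^{j+1}$ is holomorphic on $\Omega$, and
$$
x_n\circ\eta^{j+1}=\frac{1}{\dot\eta^j}\,\frac{d}{dt}(x_{n+1}\circ\eta^j)+x_{n+1}\circ\eta^j
$$
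is meromorphic there. Let $\Omega_0$ be the component of $\{t\in\Omega:\eta^{j+1}(t)\in\Sigma\}$ containing $I$. If $\Omega_0\ne\Omega$, its boundary in $\Omega$ is uncountable. At some boundary point, $\eta^{j+1}$ is then locally invertible and the extension of $x_0\circ\eta^{j+1}$ is holomorphic. This continues $x_0$ across $\partial\Sigma$, which is impossible. The claim follows.

Thus $|\im\eta^j|<\delta$ on $\Omega$ for all $j$. This bounds the $\dot\eta^j$ locally uniformly, so $I\subseteq\cF$.
\end{proof}

Call $\eta$ \emph{linearizable} if there is an analytic $\sigma:\R\to\R$, with $\dot\sigma>0$ and $\sigma(t+2\pi)=\sigma(t)+2\pi$, such that $\sigma\circ\eta-\sigma$ is constant. This says that the delay is constant in the time variable $\sigma(t)$.

\begin{proposition}\label{lin}
The set $\cJ$ is empty if and only if $\eta$ is linearizable.
\end{proposition}

\begin{proof}
A linearizable map clearly has $\cJ=\emptyset$. Conversely, if $\cJ=\emptyset$, the $\dot\eta^n$ are uniformly bounded on a strip about $\R$. A subsequence of the usual averages $n^{-1}\sum_{k<n}(\eta^k-\eta^k(0))$ converges to an analytic $\sigma$ with $\sigma(t+2\pi)=\sigma(t)+2\pi$ and $(\dot\sigma\circ\eta)\dot\eta=\dot\sigma$.

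Suppose $\dot\sigma$ has real zeros. Modulo $2\pi$ they form a finite set which contains its own preimage under the surjection $\eta$. Hence one of them, $a$, is fixed by a map~\eqref{g}, and $\sigma\circ g=\sigma$. Write $\sigma=\sigma(a)\pm\xi^k$ with a real analytic coordinate $\xi$ at $a$. Then $\xi\circ g=\pm\xi$, so $g^2$ is the identity. The functions $\dot\eta^n$ are therefore positive and periodic in $n$. This gives $\dot\sigma>0$, a contradiction.
\end{proof}

By the theorems of Denjoy and Yoccoz~\cite{y1}, every forward orbit of an analytic circle homeomorphism with irrational rotation number is dense. For such $\eta$, the set $\cJ$ is either $\emptyset$ or $\R$. The same is true of $\cN$, because $\eta(\cN)\subseteq\cN$ by~\cite[Theorem~3.1]{mn}.

Yoccoz~\cite{y2} described arithmetically the set $\cH$ of irrational $\omega$ such that every analytic circle diffeomorphism with rotation number $\omega$ is linearizable. As noted in~\cite{mn}, periodic solutions are analytic when $\eta$ is a diffeomorphism with rotation number in $\cH$. The converse now follows.

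\begin{corollary}\label{yoc}
For every irrational $\omega\notin\cH$ there is an equation~\eqref{forced}, with $\eta$ an analytic diffeomorphism of rotation number $\omega$, whose periodic solution is nowhere analytic.
\end{corollary}

\begin{proof}
Take $\eta$ not linearizable. Then $\cJ=\R$, and Theorem~\ref{fatou}(b) applies.
\end{proof}

\section{Mapping Properties of {\boldmath$\eta$} in the Complex Plane}

From now on $r$ is a nonconstant real trigonometric polynomial. The set $\cC$ of complex zeros of $\dot\eta$ is nonempty, $2\pi$-periodic, and finite modulo $2\pi$. The postcritical set
$$
P=\bigcup_{n\ge1}\eta^n(\cC)
$$
is countable, $2\pi$-periodic and forward invariant.

\begin{lemma}\label{cover}
\begin{itemize}
\item[(a)] Over $\C\setminus\eta(\cC)$, the map $\eta$ is a covering of infinite degree.
\item[(b)] Let $D$ be any disc with center $b$. All but finitely many points of $\eta^{-1}(b)$ have the form $s(b)$, where $s$ is a holomorphic branch of $\eta^{-1}$ on $D$.
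\item[(c)] Each fiber of $\eta$ contains only finitely many points of $P$.
\end{itemize}
\end{lemma}

\begin{proof}
There is $c$ such that $|\dot\eta(t)|\ge1$ for $|\im t|\ge c$. A lift of a path of finite length therefore stays in a horizontal strip. As $r$ is bounded on the strip, the lift is bounded. So inverse branches continue along all segments which avoid $\eta(\cC)$, and $\eta$ is a covering there. Its degree is infinite by Picard's theorem.

A fiber has only finitely many points in each horizontal strip. If $u\in\eta^{-1}(b)$ and $|\im u|>c+\operatorname{diam}D$, then the lifts from $u$ of the radii of $D$ stay in $|\im t|>c$. This proves (b).

Distinct points of a fiber are distinct modulo $2\pi$. Modulo $2\pi$, the set $P$ consists of finitely many forward orbits, and a forward orbit contains at most two preimages of any point. This proves (c).
\end{proof}

We use the standard notation $T$, $N$, $\overline N$ of Nevanlinna theory~\cite{hay}. The two main theorems and the lemma on the logarithmic derivative also hold for functions meromorphic in a punctured neighborhood of $\infty$, with an additional error $O(\log\rho)$; see~\cite{bie}.

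\begin{lemma}\label{unique}
Let $W$ be a compact connected Riemann surface with finitely many points removed. If $u_1,u_2$ are nonconstant holomorphic functions on $W$ and $\eta\circ u_1=\eta\circ u_2$, then $u_1=u_2$.
\end{lemma}

\begin{proof}
If $u_1-u_2$ is a constant $c$, then $r(t+c)-r(t)\equiv c$, and averaging over a period gives $c=0$. Suppose that $u_1-u_2$ is not constant. Choose a puncture at which $u_1$ is unbounded, and a coordinate which places it at $\infty$. The set $\Lambda=r(\cC)-r(\cC)$ is finite, and
$$
H=u_1'\,u_2'\prod_{c\in\Lambda}(u_1-u_2-c)
$$
is not identically zero. We have $\dot\eta(u_1)u_1'=\dot\eta(u_2)u_2'$. At a point where $u_1\in\cC$, either $u_2'=0$, or else $u_2\in\cC$ and $u_1-u_2=r(u_1)-r(u_2)\in\Lambda$. So $H$ vanishes wherever $u_1\in\cC$, and likewise wherever $u_2\in\cC$.

If both $u_i$ are meromorphic at $\infty$, then so is $H$. But $u_1$ has a pole there, so the zeros of $H$ accumulate at $\infty$, which is impossible. Otherwise $T(\rho)=T(\rho,u_1)+T(\rho,u_2)$ satisfies $\log\rho=o(T(\rho))$. Apply the second main theorem to $\infty$ and any $k$ points of $\cC$. Outside a set of $\rho$ of finite measure,
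$$
(k-1)T(\rho,u_i)\le N(\rho,1/H)+o(T(\rho))\le(1+\#\Lambda+o(1))\,T(\rho),\qquad i=1,2 .
$$
Adding these gives $k-1\le2(1+\#\Lambda)$, which is false for large $k$.
\end{proof}

\begin{lemma}\label{descent}
Let $F(t,u)$ be affine in $u\in\C^N$, with coefficients meromorphic in $t\in\C$. If $Y$ is meromorphic on $\C$ and $\dot Y=\dot\eta\,F(\eta,Y)$, then $Y=w\circ\eta$ with $w$ meromorphic on $\C$.
\end{lemma}

\begin{proof}
Take a disc which contains no point of $\eta(\cC)$ and no pole of $F$, and let $s_1,s_2,\dots$ be the branches of $\eta^{-1}$ on it. The functions $w_i=Y\circ s_i$ all solve $\dot w=F(t,w)$, so they span a space of dimension at most $N+1$. Hence the span of $\{w_i:i\ge n\}$ is the same space $E$ for all large $n$.

By Lemma~\ref{cover}(b), continuation around any given loop in $\C\setminus\eta(\cC)$ fixes all but finitely many $s_i$. It therefore fixes $E$ pointwise. Thus any $w_i\in E$ continues to a single-valued meromorphic function $w$ on $\C\setminus\eta(\cC)$, and $Y=w\circ\eta$ by the identity theorem. This relation also shows that the isolated singularities of $w$ at $\eta(\cC)$ are at worst poles.
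\end{proof}

\begin{lemma}\label{growth}
Let $F_1,\dots,F_k$ be meromorphic on $\C$, and let $c_1,\dots,c_k\in\C$. Suppose that each $F_j(\eta(t)+c_j)$ lies in the field generated over $\C$ by $e^{it}$ and $F_1,\dots,F_k,\dot F_1,\dots,\dot F_k$. Then every $F_j$ is rational.
\end{lemma}

\begin{proof}
Let $A_j(\rho)$ be the spherical area of the image of $\{|t|<\rho\}$ under $F_j$, counted with multiplicity, and let $A=\sum A_j$. The lemma on the logarithmic derivative and the Ahlfors--Shimizu formula give, for large $\rho$,
\begin{equation}\label{upper}
T(\rho,F_j(\eta+c_j))\le C\Big(\rho+\sum_lT(2\rho,F_l)\Big)\le C'\big(\rho+A(2\rho)\log\rho\big).
\end{equation}

Let $d$ be the degree of $r$. Let $\rho\to\infty$ along any sequence, with $|w_\rho|\le2\rho$. The subharmonic functions $\rho^{-1}\log|\eta(\rho z)+c_j-w_\rho|$ are locally uniformly bounded above, and they converge to $d|\im z|$ off the real axis. They therefore converge in $L^1_{\rm loc}$, and their Riesz measures converge to $d/\pi$ times Lebesgue measure on $\R$. Consequently, for large $\rho$, the function $\eta+c_j$ takes every value $w$ with $|w|\le2\rho$ at least $\rho/4$ times in $|t|<\rho/2$. The Ahlfors--Shimizu formula now gives
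$$
T(\rho,F_j(\eta+c_j))\ge c\rho A_j(2\rho)-O(1)
$$
with $c>0$. Summing over $j$ and comparing with~\eqref{upper}, we see that $A$ is bounded. So each $F_j$ is rational.
\end{proof}

\section{Semiconjugacies to {\boldmath$\eta$}: Rigidity}

Write $\C^*=\C\setminus\{0\}$. The following result contains no differential equation, and it is the central step in the proof of the main theorem.

\begin{theorem}\label{rigid}
Let $g$ be as in~\eqref{g}, and let $S$ be $\C$ or $\C^*$. Let $G:S\to S$ and $p:S\to\C$ be nonconstant holomorphic maps with $p\circ G=g\circ p$. If $G$ is not injective, then $G^j=\Psi\circ p$ for some $j\ge1$ and some holomorphic $\Psi:\C\to S$.
\end{theorem}

We first recall two classical tools.

The first is Weierstrass's surface of function elements, with poles and algebraic branch points included~\cite{weyl}. The convergent Laurent--Puiseux series with centers in $\C$ and coefficients in $\C^N$ form a disjoint union $\cE$ of Riemann surfaces. It carries a holomorphic function $\tau$, the center of the element, and a meromorphic $\C^N$-valued function $X$, its value. Suppose that $u$ is nonconstant and holomorphic, and $Y$ is meromorphic, on a connected Riemann surface $D$. Then the pair $(u,Y)$ \emph{induces} a holomorphic map $\chi:D\to\cE$ with $(u,Y)=(\tau,X)\circ\chi$. At a point where $du\neq0$, the value of $\chi$ is the ordinary germ of $Y\circ u^{-1}$. No component of $\cE$ is compact, since $\tau$ is nonconstant on it. Each component is therefore hyperbolic or isomorphic to $\C$ or $\C^*$.

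The second tool is a horseshoe. For $G$ as in the theorem, the Julia set $J(G)\subseteq S$ is nonempty, perfect and completely invariant~\cite{mil,ber,rad}. We need the following consequence.
\begin{quote}
(H) Every open set $O$ meeting $J(G)$ contains the closure of a disc $\Delta$ on which, for some $\ell\geq1$, there are two holomorphic branches $\phi_1,\phi_2:\Delta\to\Delta$ of $G^{-\ell}$ with disjoint images.
\end{quote}
To see this, take five discs $\Delta_i$ meeting $J(G)$, with disjoint closures in $O$. In each of them take six disjoint discs meeting $J(G)$. By Ahlfors's five islands theorem, each small disc contains a domain which some iterate of $G$ maps conformally onto one of the five. So each $\Delta_i$ contains two disjoint such domains over the same $\Delta_{j(i)}$. Following a cycle of $i\mapsto j(i)$, we obtain inverse branches $\psi_1,\psi_2$ of iterates which map one disc $\Delta$ to disjoint subsets of itself. Put $\phi_1=\psi_1\circ\psi_2$ and $\phi_2=\psi_2\circ\psi_1$.

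Paths below are piecewise $C^1$ with nonvanishing velocity. The next proof adapts Lyubich's count of inverse branches~\cite{lyu} to a horseshoe.

\begin{lemma}\label{continue}
In the setting of Theorem~\ref{rigid}, let $w\in J(G)$ and $p'(w)\ne0$. The local inverse of $p$ which takes $p(w)$ to $w$ can be continued, as a holomorphic map into $S$, along every path $\gamma$ in $\C\setminus P$ starting at $p(w)$.
\end{lemma}

\begin{proof}
Let $p$ map a neighborhood $O$ of $w$ conformally onto a disc, and apply (H). As $P$ is countable, we may add an initial segment in $p(O)\setminus P$ to $\gamma$, so that it starts at $b=p(z)$ with $z\in\Delta$. We must continue $(p|_O)^{-1}$ along $\gamma$.

Put $h=g^\ell$. Its critical values lie in $P$ and form a finite number $e$ of classes modulo $2\pi$. By Lemma~\ref{cover}(a), $h$ is a covering over their complement. The $2^n$ points $p(\phi_{i_1}\circ\cdots\circ\phi_{i_n}(z))$ are distinct preimages of $b$ under $h^n$, all in $p(\Delta)$. We regard them as the $n$th level of a binary tree, in which $h$ maps each vertex to its parent. From each of them $\gamma$ has a unique lift under $h^n$.

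Divide $\gamma$ into $L$ simple arcs of diameter less than $1$, and choose $n_0$ with $2^{n_0}>2Le$. Take simply connected neighborhoods $U_1,\dots,U_L$ of the arcs, of diameter less than $2$, which contain no critical value of $h^{n_0}$. Call a vertex of level $n$ \emph{good} if, for each $k$, the $k$th piece of its lift is given by a branch of $h^{-n}$ which is holomorphic on $U_k$. Let $a_n$ be the number of good vertices of level $n$, so that $a_{n_0}=2^{n_0}$.

Distinct good vertices of one level give distinct branches $\psi,\tilde\psi$ on $U_k$, and the images of these are disjoint modulo $2\pi$. Indeed, $\psi(s)=\tilde\psi(\tilde s)+2\pi\nu$ with $\nu\in\Z$ implies $s=\tilde s+2\pi\nu$. Then $\nu=0$, $s=\tilde s$, and $\psi=\tilde\psi$. Hence at most $Le$ good vertices have a branch whose image contains a critical value of $h$. Both children of every other good vertex are good. Thus
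$$
a_{n+1}\ge2(a_n-Le),
$$
and so $a_n\to\infty$.

By Koebe's one-quarter theorem, the disjoint sets $\psi(U_1)$ contain discs of radius $c|\psi'(b)|$ centered in the bounded set $p(\Delta)$, with $c>0$ fixed. So we can choose one good vertex at each level in such a way that $\psi'(b)\to0$. Koebe's distortion theorem, applied in turn on $U_1,\dots,U_L$, shows that the lengths of the corresponding lifts tend to zero. For large $n$ the chosen lift therefore lies in $p(O)$. Then $G^{\ell n}\circ(p|_O)^{-1}\circ h^{-n}$ is defined along $\gamma$. It is a right inverse of $p$ which takes $b$ to $z$, so it is the required continuation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rigid}]
Replace $G$ and $g$ by iterates, so that (H) holds with $\ell=1$ on a disc $\Delta$ where $p$ is injective. Let $Z$ be the set of $z\in J(G)$ such that $p(z)\notin P$ and $p'$ has no zero on $\{z\}\cup G^{-1}(z)$. Only countably many points of $J(G)$ are excluded, so $Z$ is uncountable.

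\emph{Step 1. For some $z\in Z$ the set $p(G^{-1}(z))$ is infinite.} Suppose not. The pair $(p,G)$ induces a map $\chi$ from $S$ to a component $C$ of the surface of scalar elements. Thus $p=u\circ\chi$ and $G=R\circ\chi$, with $u$ holomorphic and $R$ meromorphic on $C$. Since $\chi$ is nonconstant, $C$ is not hyperbolic, and we identify it with $\C$ or $\C^*$. By Picard's theorem, $\chi$ omits only finitely many points.

Let $z\in Z$, and let $\iota$ be the local inverse of $p$ at $z$. For $w\in G^{-1}(z)$, the element $\chi(w)$ is the germ of $\iota\circ g$ at $p(w)$, so it is determined by $p(w)$. Hence $R^{-1}(z)$ is finite for every $z\in Z$. By the great Picard theorem, $R$ is rational.

The functions $c_i=\chi\circ\phi_i$ satisfy $R(c_i(z))=z$ on $\Delta$, so they are algebraic. Take a compact Riemann surface on which both are meromorphic, and remove the finitely many points at which one of them leaves $C$. On the resulting surface $W$, the functions $u_i=u\circ c_i$ are holomorphic continuations of $p\circ\phi_i$. They are nonconstant and distinct. But $g\circ p\circ\phi_i=p$, so $g\circ u_1=g\circ u_2$ on $W$. Applying Lemma~\ref{unique} $q$ times gives $u_1=u_2$, a contradiction.

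\emph{Step 2. Construction of $\Psi$.} Fix $z\in Z$ for which $Q=p(G^{-1}(z))$ is infinite, and let $\iota$ be as above. Since $\eta^q(Q)$ is a single point, there is $k$ with $0\le k<q$ such that $\eta^k(Q)$ is infinite and $\eta^{k+1}(Q)$ is finite. Choose $b\in\eta^{k+1}(Q)$ with infinitely many preimages in $\eta^k(Q)$. Then $b\notin P$. We claim that the germ
$$
\psi=\iota\circ(\eta^{q-k-1}-2\pi m)
$$
at $b$ extends to a holomorphic map $\C\to S$.

Suppose that $\psi$ extends to a disc $D$ with center $b$, and let $v\in\partial D$. Join $b$ to $v$ by a circular arc $\gamma$ which lies in $D\setminus P$ except for its endpoint $v$. By Lemma~\ref{cover}(b), there are infinitely many branches $s$ of $\eta^{-1}$ on a disc containing $\overline D$ with $s(b)\in\eta^k(Q)$. Their values at $v$ are distinct. By Lemma~\ref{cover}(c), one of them has $s(v)\notin P$. Since $P$ is forward invariant, the whole path $s\circ\gamma$ avoids $P$.

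Write $s(b)=\eta^k(p(w))$ with $w\in G^{-1}(z)\subseteq J(G)$. The branch $\tilde s$ of $\eta^{-k-1}$ with $\tilde s(b)=p(w)$ continues along $\gamma$, and $\tilde s\circ\gamma$ avoids $P$. Near $b$ we have $\psi=G\circ\iota_w\circ\tilde s$, where $\iota_w$ is the local inverse of $p$ at $w$. By Lemma~\ref{continue}, $\psi$ continues along all of $\gamma$, including $v$. As $v$ was arbitrary, $\psi$ extends to a larger disc. This proves the claim.

Finally put $\Psi=\psi\circ\eta^{k+1}$. Then $\Psi\circ p=G$ near $w$, and hence on $S$.
\end{proof}

\section{Julia Points of {\boldmath$\eta$}: Nonanalyticity}

We now take
\begin{equation}\label{form}
f(t,u,v)=f_0(t,u)+B(t,u)v,
\end{equation}
where the vector $f_0$ and the matrix $B$ are affine in $u$, and their coefficients are rational functions of $e^{it}$ with no poles for real $t$. Linear systems are the case in which $B$ does not depend on $u$.

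Such an equation may have a constant solution, so~\eqref{goal} needs some qualification. For a solution $x$, let $\cR$ be the set of $t_0$ which lie in an open interval $V$ with the following property: for every sufficiently large $n$, the restriction of $x$ to $\eta^n(V)$ is a rational function of $t$.

\begin{theorem}\label{main}
Let $r$ be a nonconstant real trigonometric polynomial, and let $f$ be as in~\eqref{form}. Let $x$ be a periodic or Floquet solution of~\eqref{eq} such that $\det B(t,x(t))$ does not vanish identically on any interval. Then $\cA=\cF\cup\cR$. Equivalently,
$$
\cN=(J(\eta)\cap\R)\setminus\cR .
$$
\end{theorem}

\begin{corollary}\label{dich}
In the setting of Theorem~\ref{main}, let $x$ be nonconstant. Then $x$ is analytic on all of $\R$ if and only if $\eta$ is linearizable. If $\eta$ is a nonlinearizable homeomorphism with irrational rotation number, then $x$ is nowhere analytic.
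\end{corollary}

\begin{proof}
If $\cA=\R$ and $\cJ\ne\emptyset$, then $x$ is rational on an interval, hence on $\R$. A rational function with $x(t+2\pi)=\mu x(t)$ is constant. Now use Proposition~\ref{lin} and the paragraph following it.
\end{proof}

The proof of the theorem needs two lemmas on the real line. Solving~\eqref{eq} for the delayed term gives
\begin{equation}\label{solve}
x(\eta(t))=\Phi(t,x(t),\dot x(t)),\qquad \Phi(t,u,u')=B(t,u)^{-1}(u'-f_0(t,u)),
\end{equation}
wherever the determinant is nonzero. Let $I$ be a nondegenerate interval, not necessarily open. We call $x$ \emph{analytic relative to $I$} if its Taylor series at each $t\in I$ converges to $x$ on a neighborhood of $t$ in $I$. The first lemma uses the argument of~\cite[Theorem~3.4]{mn}.

\begin{lemma}\label{forward}
If $x$ is analytic relative to $I$, then it is analytic relative to $\eta(I)$.
\end{lemma}

\begin{proof}
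By~\eqref{solve}, $x\circ\eta$ is locally on $I$ the restriction of a meromorphic function. Suppose $\eta(I)$ contains $t_1$ and some point to its right. Then $\eta$ maps a one-sided neighborhood in $I$ of some preimage of $t_1$ homeomorphically onto an interval $[t_1,t_1+\eps)$. On that interval $x$ is the sum of a convergent Puiseux series. Since $x$ is $C^\infty$, this is its Taylor series at $t_1$. The same argument applies on the left.
\end{proof}

\begin{lemma}\label{real}
\begin{itemize}
\item[(a)] If the orbit of $t_0\in\R$ converges modulo $2\pi$ to a periodic orbit without landing on it, then $t_0\in\cF$.
\item[(b)] If an open interval $V$ meets $\cJ$, then there are $k\ge0$ and a map $g$ as in~\eqref{g} such that $\eta^k(V)$ and $g(\eta^k(V))$ have a common interior point.
\end{itemize}
\end{lemma}

\begin{proof}
In (a) the multiplier of the cycle lies in $[-1,1]$, so the cycle is attracting or parabolic. The point $t_0$ lies in its basin; in the parabolic case this is the Leau--Fatou flower theorem~\cite[\S10]{mil}. The iterates of a suitable map~\eqref{g} thus converge uniformly on a disc about $t_0$.

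For (b) we use the absence of wandering intervals~\cite{mms,sv}: if the iterates of an interval under a nonconstant analytic circle map are pairwise disjoint, then they tend to a periodic orbit. Suppose the intervals $V_n=\eta^n(V)$ have disjoint interiors modulo $2\pi$. Then their lengths tend to zero, and each point of the circle lies in at most two of their closures. For large $n$, $\overline V_n$ contains no critical point, so $\eta$ maps the interior of $V_n$ onto that of $V_{n+1}$. Hence the $V_n$ tend to a periodic orbit. No point of $V$ lands on it, since a point of the cycle would then lie in infinitely many $V_n$. By (a), $V\subseteq\cF$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We know that $\cF\subseteq\cA$. If $x$ is rational on $\eta^n(V)$, then $y_n=x\circ\eta^n$ is analytic on $V$. By~\eqref{chain}, the functions $y_{n-1},\dots,y_0$ in turn solve analytic ordinary differential equations on $V$. So $\cR\subseteq\cA$.

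It remains to show that $t_0\in\cR$ whenever $t_0\in\cJ$ and $x$ is analytic on an open interval $V\ni t_0$.

\emph{Step 1. Lifting the dynamics.} Take $k$ and $g$ from Lemma~\ref{real}(b), and put
$$
I=\bigcup_{j\ge0}g^j(\eta^k(V)),\qquad t_1=\eta^k(t_0)\in I\cap\cJ .
$$
Consecutive intervals in this union overlap. Hence $I$ is an interval with $g(I)\subseteq I$, and by Lemma~\ref{forward}, $x$ is analytic relative to $I$ and to each $\eta^n(I)$. If $I$ is unbounded, then $x$ is analytic everywhere, and we replace $I$ by $\R$.

Let $\iota(t)\in\cE$ denote the Taylor series of $x$ at $t$. The map $\iota$ is continuous on $I$. Let $S$ be the component of $\cE$ containing $\iota(I)$, and let $p=\tau|_S$. The function $\det B(p,X)$ is not identically zero on $S$. So the pair $(\eta\circ p,\Phi(p,X,dX/dp))$ induces a holomorphic map $S\to\cE$. By~\eqref{solve}, it takes $\iota(t)$ to $\iota(\eta(t))$ at noncritical interior points of $I$, and by continuity it does so on all of $I$. Repeat this for $\eta(I),\dots,\eta^{q-1}(I)$, and follow with the map induced by $(\tau-2\pi m,\mu^{-m}X)$. The composition is a holomorphic map $G:S\to S$ with
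\begin{equation}\label{semi}
p\circ G=g\circ p,\qquad G\circ\iota=\iota\circ g\ \text{ on }I .
\end{equation}
In the next two steps we show that $S$ is $\C$ or $\C^*$ and that $G$ is not injective.

\emph{Step 2. The case $I=\R$.} The pair $(p+2\pi,\mu X)$ induces an automorphism $\Theta$ of $S$ with $\Theta(\iota(t))=\iota(t+2\pi)$. It commutes with $G$ on $\iota(\R)$, hence on $S$. If $S$ is hyperbolic, its hyperbolic metric is preserved by $\Theta$ and is not expanded by $G$.

Suppose instead that $S$ is not hyperbolic and $G$ is injective. Since $p\circ\Theta=p+2\pi$, the powers of $\Theta$ act freely and properly discontinuously. The quotient is not compact, as it carries the function $e^{ip}$. Therefore $S=\C$ and $\Theta$ is a translation. The affine map $G$ commutes with $\Theta$, so it too is a translation. Both maps then preserve the Euclidean metric.

In either case, compactness and periodicity give $\eps>0$ such that $|p-t|\le1$ on the $\eps$-ball about $\iota(t)$, for every $t\in\R$. By~\eqref{semi}, $|g^j-g^j(t_1)|\le1$ on a fixed complex neighborhood of $t_1$. This contradicts $t_1\in\cJ$.

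\emph{Step 3. The case of bounded $I$.} Suppose $S$ is hyperbolic. Then either all orbits of $G$ are relatively compact, or all orbits eventually leave every compact set~\cite[Theorem~5.2]{mil}. In the first case the images of a hyperbolic ball about $\iota(t_1)$ stay in a compact set, so the $g^j$ are uniformly bounded near $t_1$. In the second case $g^j(t_1)$ accumulates only at endpoints of $I$ which do not belong to $I$. It then converges to an orbit of period one or two without landing on it, and Lemma~\ref{real}(a) applies. Both cases contradict $t_1\in\cJ$. So $S$ is $\C$ or $\C^*$.

Suppose $G$ is injective, and hence an automorphism. By~\eqref{semi}, $g$ is injective on $I$. The map $h=g^2$ is then increasing on $I$ and is not the identity. So some strictly monotone $h$-orbit in $I$ converges to a fixed point $a\in\overline I$, with $0\le\dot h(a)\le1$.

If $\dot h(a)<1$, let $\Omega$ be the disc $|t-a|<\delta$. If $\dot h(a)=1$, use the coordinate $z=\pm(t-a)$ which is positive along the orbit. In it $h(z)=z-cz^{\nu+1}+\cdots$ with $c>0$, and we let
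$$
\Omega=\{0<|z|<\delta,\ |\arg z|<\pi/(4\nu)\}.
$$
In both cases $h(\Omega)\subseteq\Omega$ and $|\dot h|\le1$ on $\Omega$, for all small $\delta$. By Lemma~\ref{sector}, $x$ extends holomorphically to $\Omega$ when $\delta$ is small. The germs of this extension define a holomorphic map $\iota:\Omega\to S$ which agrees with the earlier $\iota$ on $\Omega\cap I$. By the identity theorem,
\begin{equation}\label{basin}
p\circ\iota={\rm id},\qquad G^2\circ\iota=\iota\circ h .
\end{equation}
Let $U$ be the immediate attracting or parabolic basin which contains $\Omega$. High iterates of $h$ map any compact subset of $U$ into $\Omega$. So the formula $\iota=G^{-2j}\circ\iota\circ h^j$ extends $\iota$ to $U$, and~\eqref{basin} persists. It follows from~\eqref{basin} that $h$ is injective on $U$. But a transcendental entire function is never injective on such a basin, since the Koenigs or Fatou coordinate would then map the basin conformally onto $\C$. Hence $G$ is not injective.

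\emph{Step 4. Single-valued continuation.} Theorem~\ref{rigid} now gives $G^j=\Psi\circ p$. For $t\in I$ we have
$$
X(\Psi(t))=X(G^j(\iota(t)))=x(g^j(t)).
$$
So $x\circ\eta^{jq}$ extends from $I$ to a meromorphic function on $\C$.

Put $I_n=\eta^n(I)$, so that $I_{n+q}\subseteq I_n+2\pi m$. Call $d\ge0$ \emph{admissible} if, for all large $n$, the function $x\circ\eta^d$ extends meromorphically from $I_n$ to $\C$. If $0\le e<q$ and $q$ divides $n+e$, then $\eta^e$ maps $I_n$ into a translate of $I$ by a multiple of $2\pi$. Hence $x\circ\eta^{jq+e}$ extends from $I_n$. By~\eqref{solve}, if $x\circ\eta^d$ extends from an interval then so does $x\circ\eta^{d+1}$. Therefore $(j+1)q$ is admissible.

Let $d\ge1$ be admissible. For large $n$, let $Y$ and $Y_+$ be the extensions of $x\circ\eta^d$ from $I_n$ and from $I_{n+1}$. Then $\dot Y=\dot\eta\,F(\eta,Y)$, where
$$
F(t,u)=\dot\eta^{d-1}(t)\,f(\eta^{d-1}(t),u,Y_+(t))
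$$
is affine in $u$. By Lemma~\ref{descent}, $Y=w\circ\eta$ with $w$ meromorphic on $\C$. On $I_{n+1}$ we have $w=x\circ\eta^{d-1}$, so $d-1$ is admissible. By induction, $0$ is admissible.

\emph{Step 5. Conclusion.} For large $n$, let $x_n$ be the meromorphic extension of $x$ from $I_n$. Then
$$
x_{n+1}\circ\eta=\Phi(t,x_n,\dot x_n),\qquad x_{n+q}(t)=\mu^mx_n(t-2\pi m).
$$
Lemma~\ref{growth} applies to the components of $x_n,\dots,x_{n+q-1}$ and shows that they are rational. Since $\eta^{k+n}(V)\subseteq I_n$, we have $t_0\in\cR$.
\end{proof}

In specific equations the set $\cR$ is easy to control.

\begin{corollary}\label{scalar}
Let $a$ and $b$ be linearly independent rational functions of $e^{it}$ with no real poles.
\begin{itemize}
\item[(a)] Let $x$ be a periodic or Floquet solution of $\dot x(t)=a(t)x(t)+b(t)x(\eta(t))$. If $t_0\in\cA\cap\cJ$, then $x$ vanishes on $\eta^n(V)$ for some neighborhood $V$ of $t_0$ and all large $n$. Thus $\cN=\cJ$ unless $x$ vanishes on an interval.
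\item[(b)] Every positive periodic solution of $\dot x(t)=x(t)\big(a(t)-b(t)x(\eta(t))\big)$ satisfies $\cN=\cJ$.
\end{itemize}
\end{corollary}

\begin{proof}
Suppose $x$ equals the rational functions $R_0$ on $\eta^n(V)$ and $R_1$ on $\eta^{n+1}(V)$.

In (a), $\dot R_0=aR_0+bR_1\circ\eta$ holds identically. If the $R_i$ are not both zero, choose $d\in\Z$ so that $t^{-d}R_i(t)\to c_i$ as $t\to+\infty$, with $(c_0,c_1)\neq(0,0)$. Then the periodic function $c_0a+c_1b$ tends to zero, which contradicts independence.

In (b), $\dot R_0/R_0=a-bR_1\circ\eta$ holds identically. Letting $t\to\infty$ along $t_*+2\pi\Z$ gives $a(t_*)/b(t_*)=R_1(\infty)$ whenever $b(t_*)\ne0$. This again contradicts independence, so $\cR=\emptyset$.
\end{proof}

\begin{remark}
Restrictions of the kind made in Theorem~\ref{main} are necessary. The coefficients cannot be arbitrary entire functions, since $x=\sin t$ solves $\dot x(t)=x(\eta(t))+\cos t-\sin\eta(t)$.

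Nor can $f_0$ be an arbitrary polynomial in $u$. Let $\eta(t)=t-2\pi+\frac12\sin t$, so that $0\in\cJ$, and let $Y=(\cos t,\sin t,1/\dot\eta)$. Then $x=Y\circ\eta^{-1}$ is a nonconstant analytic periodic solution of
$$
\dot x=(-x_2x_3,\ x_1x_3,\ \tfrac12x_2x_3^3)+x(\eta(t))-Y(t).
$$

Finally, $\cN=\cJ$ can fail for~\eqref{int} when $r$ is merely real analytic. Let $x=2+\cos t$ and $\xi=2t+\sin t$, and put $\eta=\xi^{-1}\circ(\xi-2x)$. Then~\eqref{int} holds with $\kappa=2$. Here $\dot\eta$ has real zeros, so $\cJ\ne\emptyset$ by Proposition~\ref{lin}.
\end{remark}

\section{Eigenfunctions of the Integral Equation}

When $r>0$, equation~\eqref{int} has a positive periodic eigenfunction, unique up to a factor. Its eigenvalue is the spectral radius of the integral operator and satisfies $\min r\le\kappa\le\max r$; see~\cite[Theorem~5.1]{mn}.

\begin{theorem}\label{eigen}
Let $r$ be a nonconstant real trigonometric polynomial. Let $x\not\equiv0$ be a continuous periodic solution of~\eqref{int} with $\kappa\ne0$.
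\begin{itemize}
\item[(a)] If $x$ does not vanish on an interval, and in particular if $x>0$, then $\cN=J(\eta)\cap\R$.
\item[(b)] If $r$ is given by~\eqref{fam}, with any $\lambda>1$ and any $m$, then $x$ is not analytic at $0$.
\end{itemize}
\end{theorem}

\begin{proof}
Differentiation gives $\kappa\dot x=x-\dot\eta\,(x\circ\eta)$, so Corollary~\ref{scalar}(a) applies. This proves (a).

In (b), $\eta$ agrees modulo $2\pi$ with $\eta_0(t)=t+(\lambda-1)\sin t$, and $0\in\cJ$ because $\dot\eta^n(0)=\lambda^n$. If $0\in\cA$, then $x$ vanishes on $\eta_0^n(V)$ for a small symmetric interval $V$ and all large $n$. These intervals increase and cover $(-\pi,\pi)$, since $\eta_0$ is odd and $\eta_0(t)>t$ on $(0,\pi)$. Hence $x\equiv0$, a contradiction.
\end{proof}

For example, if $1<\lambda\le2$ in~\eqref{fam}, every $\eta_0$-orbit in $(0,2\pi)$ converges to the attracting fixed point $\pi$. The positive eigenfunction then has $\cN=2\pi\Z$. The opposite extreme also occurs.

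\begin{corollary}\label{nowhere}
The positive eigenfunction of~\eqref{int} is nowhere analytic in each of these cases:
\begin{itemize}
\item[(a)] $r(t)=\alpha-\sin t$, where $\alpha>1$ is such that $\eta$ has irrational rotation number;
\item[(b)] $r$ is given by~\eqref{fam}, where $2<\lambda<2\pi m+1$ and
$$
\arccos\frac{-1}{\lambda-1}+\sqrt{(\lambda-1)^2-1}\in2\pi\Z .
$$
\end{itemize}
\end{corollary}

Modulo $1$, every irrational rotation number occurs in (a), since the rotation number is a continuous and unbounded function of $\alpha$. So the condition $\omega\in\cH$ guarantees analyticity only for diffeomorphisms. The equation in (b) has an unbounded set of solutions $\lambda$, the first being about $5.603$.

\begin{proof}
In (a), $\eta$ is a homeomorphism with a critical point. It is not linearizable, and Corollary~\ref{dich} applies.

In (b), the condition says that all critical values of $\eta_0$ lie in the set $2\pi\Z$ of repelling fixed points. Put $\Omega=\C\setminus2\pi\Z$. Then $\eta_0:\eta_0^{-1}(\Omega)\to\Omega$ is a covering, and $\eta_0^{-1}(\Omega)\subsetneq\Omega$. So $\eta_0$ expands the hyperbolic metric of $\Omega$, by a factor bounded away from $1$ on each compact subset of $\Omega/2\pi\Z$. A real orbit which never meets $2\pi\Z$ visits such a compact set infinitely often. Hence $\dot\eta^n(t)$ is unbounded for all but countably many real $t$, and $\cJ=\R$.
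\end{proof}

Our last result shows that the conclusion $w_\infty\ne0$ of~\cite[Theorem~5.2]{mn}, unlike nonanalyticity, does not extend to the whole parameter range.

\begin{proposition}\label{conv}
For every sufficiently large $m$ there is $\lambda\in(1,2\pi m+1)$ for which the positive eigenfunction of~\eqref{int},~\eqref{fam} has $w_\infty=0$. Its Taylor series at $0$ has positive radius of convergence, but does not represent it on any neighborhood of $0$.
\end{proposition}

\begin{proof}
We use the following facts from~\cite[Sections~4 and~5]{mn}. Let $\sigma(t)=t+\sum_{n\ge2}\sigma_nt^n$ solve $\sigma(\lambda t)=\eta_0(\sigma(t))$. For large $\lambda$ we have $|\sigma_n|\le1/\lambda$ for all $n\ge2$ (Lemma~5.3 there). Let $y_n$ be the Taylor coefficients of $x\circ\sigma$, and put $w_n=\xi_ny_n$ with $\xi_n=(-\kappa)^nn!\,\lambda^{-n(n+1)/2}$. Then
\begin{equation}\label{rec}
w_{n+1}=(1-\lambda^{-n-1})\Big(w_n+\sum_{k<n}c_{nk}w_k\Big),\qquad c_{nk}=(n-k+1)\,\sigma_{n-k+1}\,\frac{\xi_n}{\xi_k}.
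\end{equation}
The series $\sum y_nt^n$ has positive radius of convergence if $w_\infty=\lim w_n$ is zero (Theorem~4.5 there).

Normalize $w_0=x(0)=1$. Put $s=\kappa^2/\lambda^5$, and suppose $\frac12\le s\le2$. The function $\sigma$ is odd, so $c_{nk}=0$ unless $j=n-k$ is even. Comparing cubic terms gives $\sigma_3=-1/(6\lambda(\lambda+1))$, whence $c_{20}=-s\lambda/(\lambda+1)$. Every other nonzero $c_{nk}$ has $n+k\ge4$. For such indices and large $\lambda$,
$$
|c_{nk}|\le\frac{j+1}{\lambda}\big(2n\lambda^{-(n+k-4)/2}\big)^j\le\frac{j+1}{\lambda}\big(n2^{5-n}\big)^j .
$$
The sum of these bounds over all $n$ and $2\le j\le n$ is $O(1/\lambda)$. By~\eqref{rec}, the $w_n$ are uniformly bounded and converge uniformly in the parameters, and
$$
w_\infty=1-s+O(1/\lambda).
$$

Now fix a large $m$, and let $\lambda=\theta(2\pi m)^{2/5}$ with $0.9\le\theta\le1.1$. The eigenvalue $\kappa$ is continuous in $\lambda$, being the spectral radius of a norm-continuous family of compact operators. Also $|\kappa-2\pi m|\le\lambda-1$, so $s=\theta^{-5}+o(1)$ uniformly as $m\to\infty$. Thus $w_\infty$ is a continuous function of $\theta$ which changes sign, and it has a zero. Theorem~\ref{eigen}(b) completes the proof.
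\end{proof}

\section{Open Questions}

We have not decided whether Theorem~\ref{main} holds for every nonconstant entire periodic delay. Our proof uses the finiteness of $\cC$ modulo $2\pi$ in an essential way, and the last example of Section~5 shows that some global assumption on $r$ is needed for~\eqref{int}. For general analytic delays we have only Theorem~\ref{fatou}.

The proof also requires that the equation can be solved rationally for the delayed term. For equations of Mackey--Glass type the map $G$ would have to be replaced by a correspondence. With several delays one would have to work with the semigroup generated by the time-shifts. We do not know whether a formula like~\eqref{goal} holds in either setting.

For a state-dependent delay, the time-shift $t-r(x(t))$ is known only to be as regular as the solution itself. It is not clear what should then take the place of the Julia set.

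\end{document}
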